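\documentclass[11pt, a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{asptn}[thm]{Assumption}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of the Upper Bound on the Bardeen-Cooper-Schrieffer Critical Temperature on Half-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Roos defined, by a linear criterion, a temperature $T_u$ above which a Bardeen-Cooper-Schrieffer system is in the normal state. She showed that on a half-space the ratio of $T_u$ to the bulk critical temperature tends to one at weak coupling.
We give a short, self-contained proof of this theorem in dimensions one, two and three, with no moment condition on the interaction.
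We also give short proofs of her other two theorems, on weak coupling on the line and strong coupling on the half-line.
\end{abstract}

\section{Introduction}
In Bardeen-Cooper-Schrieffer (BCS) theory a boundary can raise the critical temperature \cite{SB,HRS,RS}.
At weak coupling the relative increase tends to zero.
For the temperature $T_l$ at which the normal state becomes linearly stable, this was proved by Hainzl, Roos and Seiringer \cite{HRS} for a contact interaction on the half-line, and by Roos and Seiringer \cite{RS} for radial interactions on half-spaces.
Roos \cite{R} introduced a temperature $T_u\geq T_l$ above which the normal state is the global minimizer, and extended the result to $T_u$.

Her proof modifies the argument of \cite[Sections 6 and 7]{RS}.
It adds explicit integrations over the regions cut out by two shifted Fermi spheres and a separate operator expansion in dimension one, and it relies on the known expansion of the bulk critical temperature.
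We are not aware of another proof.

Here we prove the theorem using only the inequalities of Sobolev, Hausdorff-Young and Hilbert.
In dimensions two and three, a single integral in polar coordinates controls both the boundary term and the dependence on the total momentum.
In dimension one, the boundary term is bounded by Hilbert's inequality.
All that we need about the bulk problem follows from differentiating in the temperature.

We first recall the definitions, and then state the results in Section~\ref{sec:results}.

\subsection{The two linear criteria}
Let $d\in\{1,2,3\}$ and $\mu>0$.
Let $h=-\Delta-\mu$, either on $\Omega_0=\BR^d$ or on $\Omega_1=(0,\infty)\times\BR^{d-1}$ with Dirichlet or Neumann boundary conditions.
For $T>0$ define on $L^2(\Omega_j\times\Omega_j)$
\[
L_T^j=\frac{h_x+h_y}{\tanh(h_x/2T)+\tanh(h_y/2T)},\qquad
D_T^j=\frac12\left(\frac{h_x}{\tanh(h_x/2T)}+\frac{h_y}{\tanh(h_y/2T)}\right).
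\]
The interaction is multiplication by $\lambda V(x-y)$ with $\lambda>0$.
Writing $\sigma_s$ for the spectrum on functions with $\alpha(x,y)=\alpha(y,x)$, set
\begin{align*}
T_l^j(\lambda)&=\inf\{T>0:\inf\sigma_s(L_T^j-\lambda V)\geq0\},\\
T_u^j(\lambda)&=\sup\{T>0:\inf\sigma_s(D_T^j-\lambda V)\leq0\}.
\end{align*}
The system superconducts below $T_l^j$ and is normal above $T_u^j$ \cite[Section 1.1]{R}. Only the definitions will be used.

We also need $K_T=h/\tanh(h/2T)$ on $L^2(\BR^d)$.
For one-body operators, $\sigma_s$ and $\sigma_a$ refer to even and odd functions.
As in \cite{R}, the bulk critical temperature $T_c^0(\lambda)>0$ is determined by $\inf\sigma_s(K_{T_c^0(\lambda)}-\lambda V)=0$.

\subsection{Results}\label{sec:results}
\begin{asptn}\label{as}
The function $V\in L^1(\BR^d)$ is real and even. If $d=2$, it also lies in $L^s$ for some $s>1$. If $d=3$, it also lies in $L^{3/2}$.
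\end{asptn}
Such a $V$ is infinitesimally form bounded with respect to the Laplacian \cite[Section 11.3]{LL}, and all operators are defined through their quadratic forms.
Let $\widehat V$ be the unitary Fourier transform of $V$. Let $\mathcal V_\mu$ be the operator on $L^2(\BS^{d-1})$ with kernel $(2\pi)^{-d/2}\widehat V(\sqrt\mu(\omega-\omega'))$, and put $e_\mu^{s/a}=\sup\sigma_{s/a}(\mathcal V_\mu)$.
For $d=1$,
\begin{equation}\label{eq:e}
e_\mu^s=\frac1\pi\int_\BR V(r)\cos^2(\sqrt\mu r)\dd r,\qquad e_0^s:=e_\mu^s+e_\mu^a=\frac1\pi\int_\BR V(r)\dd r.
\end{equation}

\subsubsection{Translation invariant systems}
The first statement is \cite[Theorem 1.7]{R}. Here $V$ may change sign.
\begin{thm}\label{thm:line}
Let $d=1$. Suppose that $V$ is even, $(1+|\cdot|^2)V\in L^1(\BR)$ and $e_\mu^s>0$.
Then $T_l^0(\lambda)$ and $T_u^0(\lambda)$ are positive for every $\lambda>0$, and as $\lambda\to0$
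\[
\ln\frac{\mu}{T_l^0(\lambda)}=\frac{\sqrt\mu}{\lambda e_\mu^s}+O(1),\qquad
\ln\frac{\mu}{T_u^0(\lambda)}=\frac{\sqrt\mu}{\lambda\max\{e_\mu^s,\frac12e_0^s\}}+O(1).
\]
Hence $T_u^0(\lambda)/T_l^0(\lambda)\to\infty$ if $\widehat V(2\sqrt\mu)<0$, since then $\frac12e_0^s>e_\mu^s$.
\end{thm}

\subsubsection{Half-spaces}
Our main concern is the following result. It is \cite[Theorem 1.10]{R} without the hypothesis $|\cdot|^2V\in L^1$ imposed there for $d=1$.
\begin{thm}\label{thm:main}
Let $d\in\{1,2,3\}$. Suppose that $V\geq0$ satisfies Assumption~\ref{as} and $e_\mu^s>\max\{0,e_\mu^a\}$.
Then, for Dirichlet and for Neumann boundary conditions,
\[
\lim_{\lambda\to0}\frac{T_u^1(\lambda)-T_c^0(\lambda)}{T_c^0(\lambda)}=0.
\]
\end{thm}

\begin{rem}
From \cite[Section 4]{HRS} and \cite[Section 6]{RS} we keep the splitting of the Birman-Schwinger operator into a direct and an exchange term, the use of a Schur test, and the observation that the exchange term is small at small total momentum.
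What changes is how the two terms are estimated and combined.
In \cite{RS} the interaction is radial, and so invariant under reflection in the boundary. For $d\geq2$ an even interaction need not have this symmetry.
We cover this case by averaging over translations that point into the half-space.
\end{rem}

The last statement is \cite[Theorem 1.12]{R}.
\begin{thm}\label{thm:strong}
Let $d=1$ and $V=\delta$, with Dirichlet boundary conditions on $\Omega_1$. Then $T_u^1(\lambda)/T_c^0(\lambda)\to1$ as $\lambda\to\infty$.
\end{thm}

Section~\ref{sec:rel} contains pointwise bounds and the variational set-up, and Section~\ref{sec:wc} the low temperature asymptotics.
Theorems~\ref{thm:line}, \ref{thm:main} and \ref{thm:strong} are proved in Sections~\ref{sec:line}, \ref{sec:main} and \ref{sec:strong}. These three sections are independent of each other.

\section{Comparison of $L_T$, $D_T$ and $K_T$}\label{sec:rel}
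Rescaling lengths replaces $T$ by $T/\mu$ and $V$ by $\mu^{-1}V(\cdot/\sqrt\mu)$, so we set $\mu=1$ from now on.
Constants $C$ may depend on $V$, but not on $T$, on the momenta or on trial functions.
The symbol $K_T(p)=(p^2-1)/\tanh\frac{p^2-1}{2T}$ is increasing in $T$ and in $|p^2-1|$, and it is at least $\max\{2T,|p^2-1|\}$.

We use the coordinates $r=x-y$, $z=x+y$ with dual variables $p,q$, and absorb the constant Jacobian.
Symmetric functions are those even in $r$.
The inverses of $D_T^0$ and $L_T^0$ are the Fourier multipliers
\[
N_T(p,q)=\frac{2}{K_T(p+q)+K_T(p-q)},\qquad
B_T(p,q)=\frac{\tanh\frac{(p+q)^2-1}{2T}+\tanh\frac{(p-q)^2-1}{2T}}{2(p^2+q^2-1)}.
\]
Both are even in $p$ and in $q$, equal $K_T(p)^{-1}$ at $q=0$, and are comparable to $(1+p^2+q^2)^{-1}$ for fixed $T$. Put
\[
M(p,q)=\frac{2}{|(p+q)^2-1|+|(p-q)^2-1|}=\frac{1}{\max\{|p^2+q^2-1|,\,2|p\cdot q|\}},
\]
and note that $M(p,q)\leq 2/(1+p^2)$ for $|p|\geq2$.

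\begin{lemma}\label{lem:pt}
We have $B_T\leq N_T\leq M$ and
\begin{equation}\label{eq:hm}
N_T(p,q)\leq\tfrac12\left(K_T(p+q)^{-1}+K_T(p-q)^{-1}\right).
\end{equation}
If $d=1$ and $0\leq q\leq p$, then
\begin{equation}\label{eq:M1}
M(p,q)=M(q,p)\leq\frac1{\max\{|p-1|,q\}}.
\end{equation}
\end{lemma}
\begin{proof}
The bound $N_T\leq M$ follows from $K_T(p)\geq|p^2-1|$, and \eqref{eq:hm} compares a harmonic with an arithmetic mean.
For \eqref{eq:M1}, use $|t^2-1|\geq|t-1|$ with $t=p\pm q\geq0$.
Finally, as in \cite[Lemma 2.7]{RS}, with $\xi_\pm=((p\pm q)^2-1)/2T$,
\[
B_T^{-1}-N_T^{-1}=T\,\frac{\tanh\xi_+-\tanh\xi_-}{\tanh\xi_++\tanh\xi_-}\,(\xi_+\coth\xi_+-\xi_-\coth\xi_-).
\]
The last two factors both have the sign of $|\xi_+|-|\xi_-|$.
\end{proof}

For a kinetic energy $H\geq2T$ let
\[
b(H)=\sup_\psi\frac{\langle\psi,V\psi\rangle}{\langle\psi,H\psi\rangle},
\]
where $\psi\neq0$ runs over the symmetric, respectively even, functions in the form domain.
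The Birman-Schwinger principle is then the elementary statement
\begin{equation}\label{eq:BS}
\lambda b(H)>1\ \Rightarrow\ \inf\sigma_s(H-\lambda V)<0,\qquad
\lambda b(H)<1\ \Rightarrow\ \inf\sigma_s(H-\lambda V)>0.
\end{equation}
In particular $b(K_{T_c^0(\lambda)})=1/\lambda$.
If $V\geq0$, then $b(K_T)$ and $b(D_T^1)$ are nonincreasing in $T$.

Let $R_x$ and $R_y$ be the reflections $x_1\mapsto-x_1$ and $y_1\mapsto-y_1$, and let $R=R_xR_y$.
They commute with $D_T^0$.
In momentum space $R_y$ maps $(p_1,q_1)$ to $(q_1,p_1)$, and $R_x$ maps it to $(-q_1,-p_1)$.
We extend functions on $\Omega_1\times\Omega_1$ by zero and set
\[
E=(1\mp R_x)(1\mp R_y),
\]
with upper signs for Dirichlet and lower signs for Neumann conditions.
By the method of images, $D_T^1$ and $(D_T^1)^{-1}$ act as $D_T^0E$ and $N_TE$, followed by restriction to $\Omega_1\times\Omega_1$.

The next lemma is standard, see \cite[Lemmas 2.3 and 2.4]{RS}.
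\begin{lemma}\label{lem:fiber}
Let $V$ satisfy Assumption~\ref{as}, or let $d=1$ and $V=\delta$. Then
\[
b(D_T^0)=\sup_q b\big(N_T(\cdot,q)^{-1}\big),\qquad b(L_T^0)=\sup_q b\big(B_T(\cdot,q)^{-1}\big),\qquad b(D_T^1)\geq b(K_T).
\]
\end{lemma}
\begin{proof}
In the two identities, ``$\leq$'' follows by a Fourier transform in $z$. For ``$\geq$'', use trial functions $\psi(r)\eta(z)$ with $|\widehat\eta|^2$ concentrating at $q$.
In particular $b(D_T^0)\geq b(K_T)$.

Now translate a symmetric $\alpha\in C_c^\infty(\BR^{2d})$ by $s$ in the direction $z_1$.
For large $s$ the translate $\alpha_s$ is supported in $\Omega_1\times\Omega_1$ and has the same potential energy as $\alpha$.
Its three mirror images move off to infinity relative to it, and $D_T^0\alpha\in L^2$. Hence $\langle\alpha_s,D_T^1\alpha_s\rangle=\langle D_T^0\alpha_s,E\alpha_s\rangle\to\langle\alpha,D_T^0\alpha\rangle$.
By density, $b(D_T^1)\geq b(D_T^0)$.
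\end{proof}

\section{Weak coupling asymptotics}\label{sec:wc}
Let $\ell_T=\max\{0,\ln(1/T)\}$. If $V\geq0$ and $F\geq0$ is a function on $\BR^d$, let
\[
\|F\|_V=\sup_{\|f\|_2=1}\int_{\BR^d}F(p)\,\big|\widehat{V^{1/2}f}(p)\big|^2\dd p,\qquad a_T=\|K_T^{-1}\|_V.
\]
The quantity $\|F\|_V$ is monotone and subadditive in $F$, and it is unchanged if $F$ or $V$ is translated.
The H\"older and Hausdorff-Young inequalities, and the Sobolev inequality, give
\begin{equation}\label{eq:HY}
\|F\|_V\leq(2\pi)^{-d/s}\|V\|_s\|F\|_s\quad(1\leq s<\infty),\qquad\|(1+p^2)^{-1}\|_V<\infty.
\end{equation}

The first lemma describes the bulk problem. The role of $\mathcal V_\mu$ goes back to \cite{FHNS}, and sharper expansions are proved in \cite{HS08,HLR}. The weak form below suffices for us.
\begin{lemma}\label{lem:bulk}
Let $V$ be as in Theorem~\ref{thm:main} and let $\kappa>1$. Then $a_T=b(K_T)$ for small $T$, and as $T\to0$
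\[
a_T=(e_\mu^s+o(1))\,\ell_T,\qquad a_T-a_{\kappa T}\geq e_\mu^s\ln\kappa-o(1).
\]
\end{lemma}

The second lemma is needed only in dimension one. It takes the place of \cite[Lemma 3.2]{R} and \cite[Lemma 4.4]{HRS}.
\begin{lemma}\label{lem:int}
Let $d=1$, $\epsilon>0$ and $n_T(q)=\int_0^\infty N_T(p,q)\dd p$. Uniformly in $T>0$:
\begin{enumerate}[(i)]
\item $n_T(q)\leq n_T(0)=\ell_T+O(1)$ for all $q$;
\item $n_T(q)\leq\frac12\ell_T+C_\epsilon$ for $|q|\geq\epsilon$, and $n_T(1)=\frac12\ell_T+O(1)$;
\item $\int_0^\infty B_T(p,q)\dd p\leq C$ for $|q|\geq1/2$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:bulk}}
Let $A_T=V^{1/2}K_T^{-1}V^{1/2}$, so that $a_T=\|A_T\|$ and $b(K_T)$ is the norm of $A_T$ on even functions.
Let $Yf$ be the restriction of $\widehat{V^{1/2}f}$ to $\BS^{d-1}$.
Since $Y$ preserves parity and $YY^*=\mathcal V_\mu$, the norms of $Y^*Y$ on even and odd functions are $e_\mu^s$ and $e_\mu^a$.

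Let $\|f\|_2=1$ and $g=V^{1/2}f$. Differentiating $K_\tau^{-1}$ in $\tau$ gives, for $T<T'$,
\begin{equation}\label{eq:der}
\langle f,(A_T-A_{T'})f\rangle=\int_T^{T'}\frac{\mathrm{d}\tau}{\tau}\int_{\BR^d}\frac{|\widehat g(p)|^2}{2\tau\cosh^2\frac{p^2-1}{2\tau}}\dd p.
\end{equation}
The functions $\widehat g$ are uniformly bounded and uniformly equicontinuous, because $V\in L^1$ and $|\widehat g(p)-\widehat g(p')|^2\leq\int V(r)|e^{i(p-p')\cdot r}-1|^2\dd r$.
The radial weight in \eqref{eq:der} concentrates on $\BS^{d-1}$ as $\tau\to0$, and its total mass tends to $|\BS^{d-1}|$, as the substitution $p^2=1+2\tau t$ shows.
So the inner integral tends to $\|Yf\|^2$, uniformly in $f$.
Taking $T'=1$ and $T'=\kappa T$, we obtain the norm limits
\[
A_T/\ell_T\to Y^*Y,\qquad A_T-A_{\kappa T}\to(\ln\kappa)\,Y^*Y.
\]
Since $e_\mu^s>e_\mu^a$, the first limit proves the first two claims.
Choose unit vectors $f_T$ with $\langle f_T,A_{\kappa T}f_T\rangle\geq a_{\kappa T}-T$.
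By the first limit $\|Yf_T\|^2\to e_\mu^s$. By the second, $a_T\geq\langle f_T,A_Tf_T\rangle\geq a_{\kappa T}+e_\mu^s\ln\kappa-o(1)$. \qed

\subsection{Proof of Lemma~\ref{lem:int}}
We may take $q\geq0$.
Substituting $s=|p^2-1|$ and using $\int_0^{1/2}s^{-1}\tanh(s/2T)\dd s=\ell_T+O(1)$, we see that $\int_0^1K_T^{-1}$ and $\int_1^\infty K_T^{-1}$ both equal $\frac12\ell_T+O(1)$.
Integrating \eqref{eq:hm} over $p\in\BR$ now proves (i).

For $q\geq\epsilon$, the same inequality gives
\[
\int_0^\epsilon N_T(p,q)\dd p\leq\frac12\int_{q-\epsilon}^{q+\epsilon}K_T(p)^{-1}\dd p\leq\frac12n_T(0),
\]
while $M(p,q)\leq C_\epsilon/(1+p^2)$ for $p,q\geq\epsilon$.
Moreover $N_T(p,1)\geq K_T(p+1)^{-1}$ for $p\geq0$, because $K_T(p-1)\leq K_T(p+1)$. This proves (ii).

For (iii) only $0<p<1/4$ remains to be considered. By the fundamental theorem of calculus,
\[
B_T(p,q)=\int_{-1}^1\frac{\mathrm{d}s}{4T\cosh^2(\theta_s/2T)},\qquad\theta_s=2pq+s(p^2+q^2-1).
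\]
In this range $\partial_p\theta_s\geq1/2$. Changing variables from $p$ to $\theta_s$ gives $\int_0^{1/4}B_T(p,q)\dd p\leq4$. \qed

\section{Proof of Theorem~\ref{thm:line}}\label{sec:line}
We split off a rank-one part, as is customary for weakly coupled Schr\"odinger operators \cite{Si}. We do this in the quadratic form, so that no non-self-adjoint operator appears.
Let $\gamma_k=\pi^{-1}\int V(r)\cos^2(kr)\dd r$. By \eqref{eq:e}, $\gamma_1=e_\mu^s$ and $\gamma_0=e_0^s$.

\begin{lemma}\label{lem:rank}
Let $k\in\{0,1\}$. Let $F$ be an even function comparable to $(1+p^2)^{-1}$, with
\begin{equation}\label{eq:C0}
\int_0^\infty\min\{1,|p-k|\}F(p)\dd p\leq C_0,
\end{equation}
and put $n=\int_0^\infty F$. If $\gamma>0$ and $\gamma\geq\gamma_k$, then
\[
\gamma_kn-C\leq b(F^{-1})\leq\gamma n+C,
\]
where $C$ depends only on $V$, $\gamma$ and $C_0$.
\end{lemma}
\begin{proof}
The even functions with $\langle\psi,F^{-1}\psi\rangle=1$ are exactly
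\[
\psi(r)=\pi^{-1/2}\int_0^\infty\cos(pr)u(p)F(p)\dd p,\qquad\int_0^\infty|u|^2F=1.
\]
Since $|\psi|^2\leq n/\pi$, the claim is trivial for $n<1$. Let $n\geq1$.
Write $u=c+v$ with $c$ constant and $\int_0^\infty vF=0$. With $t^2=\int_0^\infty|v|^2F$ we have $n|c|^2+t^2=1$.
Using $|\cos pr-\cos kr|\leq2(1+|r|)\min\{1,|p-k|\}$, \eqref{eq:C0} and the Schwarz inequality,
\[
\big|\sqrt\pi\,\psi(r)-cn\cos kr\big|=\left|\int_0^\infty(\cos pr-\cos kr)(c+v)F\dd p\right|\leq C(1+|r|)(|c|+t).
\]
Since $(1+r^2)V\in L^1$, it follows that
\[
\big|\langle\psi,V\psi\rangle-\gamma_kn(1-t^2)\big|\leq C(n|c|+|c|+t)(|c|+t)\leq C(1+\sqrt n\,t).
\]
Taking $t=0$ gives the lower bound. The upper bound follows from $C\sqrt n\,t-\gamma nt^2\leq C^2/4\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Let $e_*=\max\{e_\mu^s,\frac12e_0^s\}$.
We apply Lemma~\ref{lem:rank} to $N_T(\cdot,q)$ and $B_T(\cdot,q)$, which are both bounded by $M(\cdot,q)$.
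For $|q|<1/2$ we take $k=1$ and $\gamma=e_\mu^s$; here $|p-1|M\leq2$ for $p\geq0$, by \eqref{eq:M1}.
For $|q|\geq1/2$ we take $k=0$ and $\gamma=2e_*$; here $|p|M\leq1$.
So \eqref{eq:C0} holds uniformly in $T$ and $q$.
Lemmas~\ref{lem:fiber} and \ref{lem:int} then give, uniformly in $T>0$,
\[
b(L_T^0)=e_\mu^s\ell_T+O(1),\qquad b(D_T^0)=e_*\ell_T+O(1),
\]
where the lower bounds come from $q=0$ and, for $D_T^0$, also from $q=1$.
By \eqref{eq:BS}, both temperatures are positive and have the stated asymptotics.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
The theorem reduces to the following estimate.
\begin{lemma}\label{lem:key}
Under the assumptions of Theorem~\ref{thm:main}, $b(D_T^1)\leq a_T+o(1)$ as $T\to0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\kappa>1$ and write $T_c=T_c^0(\lambda)$.
Since $b(K_{T_c})=1/\lambda$ and $b(K_T)$ is finite and nonincreasing in $T$, we have $T_c\to0$ as $\lambda\to0$.
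For small $\lambda$, Lemmas~\ref{lem:fiber}, \ref{lem:bulk} and \ref{lem:key} give
\[
b(D^1_{T_c/\kappa})\geq a_{T_c/\kappa}>a_{T_c}=\frac1\lambda,\qquad
b(D^1_{\kappa T_c})\leq a_{T_c}-e_\mu^s\ln\kappa+o(1)<\frac1\lambda.
\]
By \eqref{eq:BS} and the monotonicity of $b(D_T^1)$, we conclude that $T_c/\kappa\leq T_u^1(\lambda)\leq\kappa T_c$.
\end{proof}

We turn to Lemma~\ref{lem:key}.
Call $f\in L^2(\BR^{2d})$ \emph{admissible} if it vanishes outside $\Omega_1\times\Omega_1=\{z_1>|r_1|\}$ and $g=V^{1/2}f$ is in $L^2$.
Such functions are dense in $L^2(\Omega_1\times\Omega_1)$, and $b(D_T^1)\leq\|(D_T^1)^{-1/2}V^{1/2}\|^2$.
It therefore suffices to show that
\begin{equation}\label{eq:Q}
Q(f):=\langle g,N_TEg\rangle\leq a_T+o(1)
\end{equation}
uniformly over admissible $f$ with $\|f\|_2=1$.

For any $f\in L^2(\BR^{2d})$, let $\phi_f(q)$ be the $L^2(\mathrm{d}r)$ norm of its partial Fourier transform in $z$. Then $\|\phi_f\|_2=\|f\|_2$, and for $F\geq0$
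\begin{equation}\label{eq:fib}
\iint F(p,q)\,\big|\widehat{V^{1/2}f}(p,q)\big|^2\dd p\dd q\leq\int\|F(\cdot,q)\|_V\,\phi_f(q)^2\dd q.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:key} in dimension one}
Here $R$ commutes with $V$, and $E=(1\mp R_y)(1+R)$.
The function $u=(f+Rf)/\sqrt2$ is normalized, $\phi=\phi_u$ is even, and $Q(f)=\langle V^{1/2}u,N_T(1\mp R_y)V^{1/2}u\rangle$.
By \eqref{eq:fib} and the Schwarz inequality $|\widehat{V^{1/2}u}(p,q)|\leq C\phi(q)$,
\begin{equation}\label{eq:Q1}
Q(f)\leq\int\|N_T(\cdot,q)\|_V\,\phi(q)^2\dd q+C\iint M(p,q)\phi(p)\phi(q)\dd p\dd q.
\end{equation}
Fix $0<\epsilon\leq1/2$ and let $t^2=\int_{|q|\geq\epsilon}\phi^2$.

By \eqref{eq:hm}, $\|N_T(\cdot,q)\|_V\leq a_T$ for all $q$.
For $|q|\geq\epsilon$, \eqref{eq:HY} with $s=1$ and Lemma~\ref{lem:int}(ii) give
\[
\|N_T(\cdot,q)\|_V\leq e_0^s\,n_T(q)\leq\tfrac12e_0^s\ell_T+C_\epsilon.
\]
The assumption $e_\mu^s>e_\mu^a$ says that $e_\mu^s>\frac12e_0^s$.
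By Lemma~\ref{lem:bulk}, the first term in \eqref{eq:Q1} is thus at most $a_T-\Lambda_Tt^2$, where $\Lambda_T=a_T-\frac12e_0^s\ell_T-C_\epsilon\to\infty$.

In the second term we may restrict to $0\leq q\leq p$, by symmetry. There $M\leq2/(|p-1|+q)$ by \eqref{eq:M1}.
The region $p<\epsilon$, where $M\leq4$, contributes at most $C\epsilon$.
Hilbert's inequality \cite[Theorem 316]{HLP} states that the kernel $1/(s+s')$ has norm $\pi$ on $L^2(0,\infty)$.
Applied to $\epsilon\leq p<1$ and to $p>1$, it bounds the remaining contribution by $Ct$.
Altogether, for small $T$,
\[
Q(f)\leq a_T-\Lambda_Tt^2+Ct+C\epsilon\leq a_T+\frac{C^2}{4\Lambda_T}+C\epsilon,
\]
with $C$ independent of $\epsilon$. Letting $T\to0$ and then $\epsilon\to0$ proves \eqref{eq:Q}. \qed

\subsection{Proof of Lemma~\ref{lem:key} in dimensions two and three}
Let
\[
w(k)=\left(\frac{k^2}{1+k^2}\right)^{1/8}\leq\min\{1,|k|^{1/4}\}.
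\]
We need one integral estimate, which we prove at the end of this section.
\begin{lemma}\label{lem:polar}
For $d\in\{2,3\}$, the function $F_q(p)=M(p,q)/w(p_1)$ satisfies $\|F_q\|_V\leq Cw(q_1)^{-1/2}$.
\end{lemma}

Write $Q=Q_0\mp X$, with the direct and exchange terms
\[
Q_0(f)=\tfrac12\langle(1+R)g,N_T(1+R)g\rangle,\qquad X(f)=\langle g,N_T(R_x+R_y)g\rangle,
\]
and let $t^2=\int w(q_1)^8\phi_f(q)^2\dd q\leq1$. This number is small when $f$ is concentrated near $q_1=0$.

\textbf{The exchange term.}
Both $R_x$ and $R_y$ preserve $N_T$ and turn $\tau=w(q_1)/w(p_1)$ into $1/\tau$.
We use $2|\xi\eta|\leq\tau|\xi|^2+\tau^{-1}|\eta|^2$, then \eqref{eq:fib} with Lemma~\ref{lem:polar}, and then Jensen's inequality:
\begin{equation}\label{eq:X}
|X(f)|\leq2\iint\frac{w(q_1)}{w(p_1)}M(p,q)|\widehat g(p,q)|^2\dd p\dd q\leq C\int w(q_1)^{1/2}\phi_f(q)^2\dd q\leq Ct^{1/8}.
\end{equation}

\textbf{The direct term.}
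For every admissible $f$,
\begin{equation}\label{eq:Q0}
Q_0(f)\leq a_T\|f\|_2^2.
\end{equation}
This is a half-space version of the one-body reduction in \cite{HS16} and \cite[Lemma 1.4]{R}.
By \eqref{eq:hm}, $N_T\leq\frac12(K_{T,x}^{-1}+K_{T,y}^{-1})$, where the subscript names the variable acted on.
The functions $g$ and $Rg$ are supported in $y_1>0$ and $y_1<0$, and $K_{T,x}^{-1}$ does not act on $y$. Hence
\[
\tfrac12\langle(1+R)g,K_{T,x}^{-1}(1+R)g\rangle=\langle g,K_{T,x}^{-1}g\rangle\leq a_T\|f\|_2^2,
\]
where we applied the definition of $a_T$ at each fixed $y$. The same holds with $x$ and $y$ interchanged, and \eqref{eq:Q0} follows.

To improve on \eqref{eq:Q0} when $t$ is not small, let $\nu=(1,0,\dots,0)$ and split
\[
f=f_0+f_1,\qquad f_0(r,z)=\int_0^\infty e^{-s}f(r,z-s\nu)\dd s.
\]
These translations commute with $V$ and move the support into the half-space, so $f_0$ and $f_1$ are admissible.
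They arise from $f$ through the multipliers $1/(1+iq_1)$ and $iq_1/(1+iq_1)$. Thus $\|f_0\|_2^2=1-t^2$ and $\phi_{f_1}=w(q_1)^4\phi_f$.
Since $M(\cdot,q)\leq F_q$, \eqref{eq:fib} and Lemma~\ref{lem:polar} give
\[
Q_0(f_1)\leq2\int\|M(\cdot,q)\|_V\,w(q_1)^8\phi_f(q)^2\dd q\leq C.
\]
Now $Q_0^{1/2}$ is a seminorm. Applying \eqref{eq:Q0} to $f_0$, we get, once $a_T\geq1$,
\begin{equation}\label{eq:gain}
Q_0(f)\leq\left(\sqrt{a_T(1-t^2)}+C\right)^2\leq a_T-a_Tt^2+C\sqrt{a_T}.
\end{equation}

\textbf{Conclusion.}
If $Q(f)\geq a_T$, then \eqref{eq:X} and \eqref{eq:gain} force $t^2\leq Ca_T^{-1/2}$.
Inserting this in \eqref{eq:X} and using \eqref{eq:Q0} yields $Q(f)\leq a_T+Ca_T^{-1/32}$.
Since $a_T\to\infty$, this proves \eqref{eq:Q}. \qed

\begin{proof}[Proof of Lemma~\ref{lem:polar}]
For $|p|\geq2$ we have
\[
F_q(p)\leq\frac{C}{1+p^2}+\frac{C\chi_{|p_1|<1}}{|p_1|^{1/4}(1+p^2)}.
\]
The last function is in $L^s(\BR^d)$ for $1<s<4$, and $V\in L^s$ for $s$ close to $1$.
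By \eqref{eq:HY}, this region contributes at most a constant.

For $|p|<2$ we bound the $L^1$ norm, using $1/w(p_1)\leq C|p_1|^{-1/4}$.
Write $p=\rho\omega$ with $|\omega|=1$, and let $\rho_0=\max\{1-q^2,0\}^{1/2}$.
Then $|p^2+q^2-1|\geq\rho|\rho-\rho_0|$, so $M\leq\rho^{-1}|\rho-\rho_0|^{\beta-1}|\omega\cdot q|^{-\beta}$ for every $0<\beta<1$.
Since $\rho^{d-2}\leq2$,
\[
\int_{|p|<2}F_q\dd p\leq C\int_0^2\frac{\mathrm{d}\rho}{\rho^{1/4}|\rho-\rho_0|^{1-\beta}}\int_{\BS^{d-1}}\frac{\mathrm{d}\omega}{|\omega_1|^{1/4}|\omega\cdot q|^{\beta}}.
\]
Take $\beta=1/8$ if $|q|\leq1/2$, and $\beta=1/2$ otherwise.
By H\"older's inequality the angular integral is at most $C|q|^{-\beta}$, because $\frac14+\beta<1$.
The radial integral is bounded: in the first case because $\rho_0\geq1/2$ keeps the two singularities apart, and in the second because their exponents add up to $3/4$.
So this region contributes at most $C\max\{1,|q|^{-1/8}\}\leq Cw(q_1)^{-1/2}$.
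\end{proof}

\begin{rem}
For $d=1$, the proof of Theorem~\ref{thm:main} also applies to a finite positive even measure $V$, such as $\delta$. One takes $f\in L^2(V(\mathrm{d}r)\dd z)$ and reads $V^{1/2}f$ as the distribution $fV\in H^{-1}$.
\end{rem}

\section{Proof of Theorem~\ref{thm:strong}}\label{sec:strong}
A tilde denotes the same object with chemical potential zero.
The function $s\mapsto s/\tanh(s/2T)$ is convex, $1$-Lipschitz and at least $2T$. Therefore
\begin{equation}\label{eq:lip}
\left(1-\tfrac1{2T}\right)\widetilde K_T\leq K_T\leq\left(1+\tfrac1{2T}\right)\widetilde K_T,
\end{equation}
and likewise for $D_T^1$. This comparison replaces \cite[Lemma 6.1]{R}.
Let $F=\widetilde K_T^{-1}$. By the Schwarz inequality and scaling, $b(\widetilde K_T)=\|F\|_1/2\pi=cT^{-1/2}$ for some $c>0$.

We show that $b(\widetilde D_T^1)\leq b(\widetilde K_T)$, following \cite[Section 5]{HRS} and \cite[Section 6]{R}.
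By convexity and monotonicity,
\[
\widetilde N_T(p,q)\leq k(p,q):=\min\{F(p),F(q)\}=\int_0^\infty\chi_{F(p)>s}\,\chi_{F(q)>s}\dd s.
\]
The last expression shows that $k$ is a positive semidefinite kernel.
Given $\alpha$ in the form domain, let $\psi=E\alpha$ and $u(q)=\int\widehat\psi(p,q)\dd p$. Then
\[
\langle\alpha,V\alpha\rangle=\frac{\|u\|_2^2}{4\pi},\qquad\langle\alpha,\widetilde D_T^1\alpha\rangle=\frac14\iint\widetilde N_T^{-1}|\widehat\psi|^2.
\]
The Dirichlet condition gives $\widehat\psi(p,q)=-\widehat\psi(q,p)$, so $\|u\|_2^2=\frac12\iint\overline{(u(q)-u(p))}\,\widehat\psi(p,q)\dd p\dd q$.
By the Schwarz inequality and the positivity of $k$,
\[
\|u\|_2^4\leq\langle\alpha,\widetilde D_T^1\alpha\rangle\iint k(p,q)|u(p)-u(q)|^2\dd p\dd q\leq2\|F\|_1\|u\|_2^2\,\langle\alpha,\widetilde D_T^1\alpha\rangle.
\]
Hence $b(\widetilde D_T^1)\leq\|F\|_1/2\pi$, as claimed.

Together with \eqref{eq:lip} and Lemma~\ref{lem:fiber}, this shows that $b(K_T)$ and $b(D_T^1)$ both equal $cT^{-1/2}(1+O(1/T))$ as $T\to\infty$.
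Both are nonincreasing in $T$. By \eqref{eq:BS}, $T_c^0(\lambda)$ and $T_u^1(\lambda)$ both equal $c^2\lambda^2(1+o(1))$ as $\lambda\to\infty$. \qed

\end{document}
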